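\documentclass{article}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\ep}{\epsilon}
\newcommand{\MS}{\overline{\rm MS}}
\allowdisplaybreaks
\begin{document}

\title{The photon distribution at large $x$ to all orders in QCD,\\ with an application to the valon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\MS$ splitting function $P_{\gamma q}$ of the QED$\otimes$QCD DGLAP equations is determined at order $\alpha$ and at leading power in $1-x$, to all orders in $\alpha_s$ and to every logarithmic accuracy. It is a single residue built from the quark form factor and the quark jet function. Published resummations of off-diagonal kernels stop at the third tower of logarithms. We give five towers explicitly, including their five-loop coefficients, and existing loop calculations fix seven. The same formula resums the $\MS$ conversion term of the LUXqed photon and solves the large-$x$ photon evolution in the valon model. We also find the sign of the high moments of the valon photon at every fixed order. With a vanishing $\MS$ input they are negative already at order $\alpha\alpha_s$.
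\end{abstract}

\section{Introduction}

Electroweak corrections to LHC cross sections require parton distribution functions (PDFs) that include the photon. Manohar, Nason, Salam and Zanderighi expressed the photon PDF as an integral over the structure functions $F_2$ and $F_L$~\cite{LUX1,LUX2}, and this LUXqed formula underlies the current global fits~\cite{fits}. They computed its $\MS$ conversion term through order $\alpha\alpha_s$ and noted that the formula generates the photon kernels order by order. The kernels of order $\alpha\alpha_s$ were first obtained in Ref.~\cite{dFSR}.

The photon can also be generated radiatively. Mottaghizadeh, Taghavi Shahri and Eslami~\cite{source} did so in the valon model of Hwa~\cite{Hwa}, using the lowest-order QED kernels. They found numerically that the photon exceeds the sea at large $x$, and they proposed adding higher orders. At large $x$ these orders are not small, since each power of $\alpha_s$ can bring two powers of $\ln(1-x)$.

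Such logarithms have been studied for the QCD kernels $P_{gq}$ and $P_{qg}$. Vogt found that the leading tower is a series in Bernoulli numbers~\cite{Vogt}. The next two towers were obtained in Refs.~\cite{ASV,ALV} by extrapolating high-order expansions. Beneke et al.\ derived the leading tower from pole cancellation in $4-2\ep$ dimensions~\cite{Beneke1}. Beneke, Schnubel and Szafron have recently factorized the gluon PDF at the endpoint, again resumming the leading tower~\cite{Beneke2}. At fixed order the QCD kernels are now known through four loops~\cite{4loop}. We know of no published formula for all the towers of an off-diagonal kernel.

Our aim is to derive such a formula for $P_{\gamma q}$. It is given in Eqs.~(\ref{Psi}) and (\ref{main}). The photon case can be solved because the LUXqed integral supplies the whole power suppression of the off-diagonal channel. Only the established leading-power factorization of $F_2$ is then needed.

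Section~\ref{sec2} contains the derivation and the explicit towers. Section~\ref{sec3} applies the result to the valon model. Section~\ref{sec4} gives our conclusions and the limits of the analysis.

\section{QED$\otimes$QCD DGLAP evolution at large $x$}\label{sec2}

We use moments $f(N)=\int_0^1dx\,x^{N-1}f(x)$, a fixed number $n_f$ of massless flavours, and the variables
\begin{equation}
a=\frac{C_F\alpha_s}{\pi},\qquad t=\ln Q^2,\qquad L=\ln N+\gamma_E,\qquad \lambda=L-\tfrac34 .
\end{equation}
Estimates $O(N^{-k})$ are understood up to powers of $L$. At first order in $\alpha$, with $q^+=q+\bar q$,
\begin{equation}
\frac{d\gamma}{dt}=\sum_qP_{\gamma q}\,q^++P_{\gamma g}\,g,\qquad
P_{\gamma q}=\frac{\alpha e_q^2}{2\pi N}\,\mathcal P+O(N^{-2}),\qquad
\mathcal P=\sum_{n\ge0}p_n(L)\,a^n. \label{dglap}
\end{equation}
The terms $a^nL^{2n-k}$ of $\mathcal P$ form the N$^k$LL tower.

\subsection{The photon kernel from the structure functions}

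In $4-2\ep$ dimensions the coupling obeys $da/dt=-a(\ep+b)$. The dimensionless bare coupling $\hat a=a+O(a^2)$ obeys $d\hat a/dt=-\ep\hat a$. At large $N$ the diagonal kernel is linear in $L$~\cite{Kor}, and we write
\begin{equation}
b=ra+r_1a^2+\dots,\qquad P_{qq}=-A(a)\lambda+\nu a^2+\dots,\qquad A=a+\kappa_1a^2+\kappa_2a^3+\dots .
\end{equation}
In terms of the usual coefficients in $\alpha_s/4\pi$ of the beta function and the cusp anomalous dimension, $r=\beta_0/(4C_F)$, $r_1=\beta_1/(4C_F)^2$ and $\kappa_i=A_{i+1}/(4C_F)^{i+1}$. We rely on three published results.

\begin{itemize}
\item The LUXqed representation of the bare photon PDF (Section 6 of Ref.~\cite{LUX2}). At first order in $\alpha$ it reads
\begin{multline}
x\gamma^{\rm bare}=x\gamma^{<}+\frac{\alpha}{2\pi}\frac{e^{\gamma_E\ep}}{\Gamma(1-\ep)}
\int_{Q^2}^\infty\frac{dk^2}{k^2}\Big(\frac{Q^2}{k^2}\Big)^{\ep}\int_x^1\frac{dz}{z\,(1-z)^{\ep}}\\
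\times\Big\{\big[1+(1-z)^2-\ep z^2\big]F_2\big(\tfrac xz,k^2\big)-(1-\ep)z^2F_L\big(\tfrac xz,k^2\big)\Big\}. \label{lux}
\end{multline}
The structure functions are those of $4-2\ep$ dimensions. The term $\gamma^<$ contains the region $k^2<Q^2$ and the ultraviolet-convergent power corrections. It is finite at $\ep=0$.

\item Mass factorization. At order $N^0$ the bare structure function $F_2$ of a quark, divided by $e_q^2$, is $T=CZ$. Here $C$ has no poles in $\ep$, $Z-1$ has only poles, and $d\ln Z/dt=P_{qq}$. The function $F_L$ and the quark--gluon channels are $O(N^{-1})$. The kernels that turn a quark into an antiquark or into another flavour are $O(N^{-2})$. See, for example, Refs.~\cite{ASV,SMVV}.

\item Threshold factorization~\cite{threshold}. At order $N^0$, $T$ is the product of the jet function and the squared quark form factor, and both exponentiate~\cite{MVV,ASV}. As a function of the bare coupling $y$,
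\begin{equation}
T(y)=\exp\sum_{m\ge1}t_my^m,\qquad t_m=\frac{J_m(\ep)\,e^{m\ep L}-V_m(\ep)}{\ep^{m+1}} . \label{T}
\end{equation}
The $J_m$ come from the jet function and the $V_m$ from the form factor. Both are power series in $\ep$, and $J_1(0)=V_1(0)=1$. From three loops on, $V_m$ includes a singlet term that depends on the quark flavour.
\end{itemize}

At large $N$, the moment of the kernel that multiplies $F_2$ in Eq.~(\ref{lux}) is $K/N$, with $K=(1-\ep)e^{\ep L}$. This includes the factor $e^{\gamma_E\ep}/\Gamma(1-\ep)$. In the moment of $F_2/x$ at the scale $k^2$, the coefficient of $e_q^2q^+(N,Q^2)$ is $T(y)/Z(a)$, where $y=\hat a\,(Q^2/k^2)^\ep$. Changing the integration variable from $k^2$ to $y$ gives
\begin{equation}
\gamma^{\rm bare}=\gamma^<+\frac{\alpha}{2\pi N}\sum_qe_q^2\,\mathcal I\,q^+,\qquad
a\,\mathcal I=\frac K\ep\,W\int_0^{\hat a}T(y)\,dy . \label{I}
\end{equation}
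We have dropped coefficients of order $N^{-2}$. These include that of the gluon, so $P_{\gamma g}=O(N^{-2})$. The factor $W$ contains only diagonal anomalous dimensions:
\begin{equation}
W=\frac{a}{\hat aZ}=\exp\int_0^a\frac{da'}{a'}\,\frac{P_{qq}(a')+b(a')}{\ep+b(a')} . \label{W}
\end{equation}

The $\MS$ photon is obtained by subtracting the pole part $\mathcal I_-$ of $\mathcal I$. The bare PDF does not depend on $t$, and $d\alpha/dt=-\ep\alpha$ at this order. Hence
$\mathcal P=[\ep+a(\ep+b)\partial_a-P_{qq}]\,\mathcal I_-$, and the $\ep^0$ term of this relation is
\begin{equation}
\mathcal P=\partial_a\Res_{\ep=0}\,[a\,\mathcal I]. \label{res}
\end{equation}
Residues are always taken after expanding in $a$.

\subsection{Solution to all orders}

Define
\begin{equation}
h=\frac{J_1e^{\ep L}}{J_1e^{\ep L}-V_1},\qquad
\sigma_m=\frac{J_m}{J_1^m}\,h^m-\frac{V_m}{V_1^m}\,(h-1)^m,\qquad R=\frac{1-\ep}{J_1},
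\end{equation}
and the generating function
\begin{equation}
\Psi(\ep,L)=R\,h\,Y,\qquad Y=\int_0^\infty ds\,e^{-s}\exp\sum_{m\ge2}(-s)^m\ep^{m-1}\sigma_m . \label{Psi}
\end{equation}
The integral is done term by term in $\ep$ at fixed $h$. The function $\Psi$ does not depend on the coupling. We shall show that
\begin{equation}
\boxed{\;\mathcal P(a,L)=-\frac{\partial}{\partial a}\Res_{\ep=0}\big[\ep\,\Psi(\ep,L)\,W(a,\ep,L)\big]\;} \label{main}
\end{equation}
holds for every tower.

To separate the towers, put
\begin{equation}
\delta=1/L,\qquad w=\ep L,\qquad \xi=aL^2,\qquad\text{so that}\qquad a^n\ep^jL^i=\xi^nw^j\delta^{2n+j-i}.
\end{equation}
The N$^k$LL tower is the coefficient of $\delta^k$, and poles in $\ep$ correspond exactly to negative powers of $w$. The $a^n$ term of $\hat a/a$ has a pole of order at most $n$. Therefore $\hat a/a=1+O(\delta)$, with a polynomial in $\xi$ at each order in $\delta$. Likewise $t_m\hat a^m=O(\delta^{m-1})$. Each order of $W$ is $e^{-\xi/w}$ times a polynomial in $\xi$ and $1/w$.

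We look for a primitive of $T$ of the form $S=\ep\,(\hat a/a)\,\varrho\,T$. Since $d\ln(\hat a/a)/dt=b$, the condition $dS/d\hat a=T$ is equivalent to
\begin{equation}
\Big[(\ep+b)\,\partial_a-\frac{\mathcal K+b}{a}\Big]\varrho=1,\qquad \mathcal K=\frac{d\ln T}{dt}. \label{rho}
\end{equation}
The function $\mathcal K$ can be written in two ways,
\begin{equation}
\mathcal K=P_{qq}-a(\ep+b)\,\partial_a\ln C=-\ep\sum_{m\ge1} m\,t_m\hat a^m .
\end{equation}
The first form shows that $\mathcal K$ has no poles. The second shows that $-\delta\,\mathcal K/a=(e^w-1)/w+O(\delta)$, with a polynomial in $\xi$ at each order. Multiplied by $\delta$, Eq.~(\ref{rho}) therefore becomes
\begin{equation}
\Big[\frac{e^w-1}{w}+w\,\partial_\xi+\sum_{k\ge1}\delta^k\mathcal O_k\Big]\varrho=\delta .
\end{equation}
Each operator $\mathcal O_k$ preserves the space of polynomials in $\xi$ whose coefficients are power series in $w$. On this space the leading operator is invertible, because $(e^w-1)/w$ is an invertible power series and $\partial_\xi$ lowers the degree. Solving order by order in $\delta$ gives a solution $\varrho$ that is polynomial in $\xi$ at each order and \emph{has no poles in} $\ep$.

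It remains to find $S(0)$. At each order in $\delta$, both $T$ and $S$ are $e^{t_1y}$ times a polynomial in $y$. The only primitive of $y^ne^{t_1y}$ with this form equals $-n!/(-t_1)^{n+1}$ at $y=0$. With $n!=\int_0^\infty ds\,s^ne^{-s}$ and $t_m/t_1^m=\ep^{m-1}\sigma_m$, this gives $S(0)=Y/t_1$. We insert $S(\hat a)-S(0)$ in Eq.~(\ref{I}) and use $K/(\ep t_1)=\ep Rh$. The result is
\begin{equation}
a\,\mathcal I=K\,C\,\varrho-\ep\,\Psi\,W . \label{split}
\end{equation}
The first term has no poles, so it drops out of Eq.~(\ref{res}). This establishes Eq.~(\ref{main}).

The $\ep^0$ term of Eq.~(\ref{split}) gives the large-$N$ LUXqed formula with its conversion term to all orders:
\begin{equation}
\gamma=\gamma^<+\frac{\alpha}{2\pi N}\sum_qe_q^2\,\big[\Xi(a)-\Delta(a)\big]q^+,\qquad
\Xi=\frac{C\varrho}{a}\Big|_{\ep=0},\qquad \Delta=\frac1a\Res_{\ep=0}[\Psi W]. \label{conv}
\end{equation}

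Every tower can be summed in closed form. The function $h_0=1/(1-e^{-w})$ satisfies $h_0'=h_0-h_0^2$, so its powers are combinations of $h_0$ and its derivatives. The $\delta^k$ term of $\Psi$ is thus $w^k$ times a finite combination of these functions. After integration by parts, all residues reduce to
\begin{equation}
\Res_{w=0}\big[w^jh_0\,e^{-\xi/w}\big]=(-\xi)^j\mathcal B_j(\xi),\qquad
\mathcal B_j(\xi)=\sum_{n\ge\max(0,-j)}\frac{B_n\,\xi^n}{n!\,(n+j)!},
\end{equation}
where $B_n$ are the Bernoulli numbers, with $B_1=-\frac12$. The Bernoulli functions found for the first three towers in Refs.~\cite{Vogt,ASV,ALV} therefore suffice for all towers of $P_{\gamma q}$. At leading order in $\delta$,
\begin{equation}
\mathcal P=\mathcal B_0(\xi),\qquad \Delta=\frac{\mathcal B_0(\xi)}{aL},\qquad \Xi=\frac{e^{\xi/2}}{aL}. \label{LL}
\end{equation}
The first of these is the abelian limit of Vogt's result. At this order our residue is the one evaluated in Ref.~\cite{Beneke1}.

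\subsection{The five highest towers}

For $X=J,V$, the renormalization group gives~\cite{threshold,MVV}
\begin{equation}
X_m=\frac{\ep^{m-1}}{m^2}\,[\hat a^m]\big\{A(a)+m\ep\,g_X(a,\ep)\big\},\qquad g_X=\eta_X(\ep)\,a+\chi_X(\ep)\,a^2+\dots, \label{KG}
\end{equation}
where $[\hat a^m]$ extracts a coefficient and $g_X$ has no poles. In Eq.~(\ref{main}), the $a^m$ terms of $A$ and $b$ first enter at orders $\delta^{2m-2}$ and $\delta^{2m-1}$. The $a^m\ep^i$ term of $g_X$ first enters at order $\delta^{2m-1+i}$. Seven towers are thus fixed by the four-loop cusp anomalous dimension~\cite{cusp4} and the three-loop form factor~\cite{FF3} and jet function~\cite{jet3}, together with the lower-loop terms used in those calculations. We work out the first five.

The one-loop inputs $X_1=1+\ep\eta_X$ are
\begin{equation}
J_1=\frac{(1-\ep)(1-\frac\ep4)}{1-2\ep}\frac{\Gamma^2(1-\ep)}{\Gamma(1-2\ep)},\qquad
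V_1=\frac{1-\frac\ep2+\ep^2}{1-2\ep}\,\frac{e^{\gamma_E\ep}\,\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)} .
\end{equation}
They give $h=h_0(\ep\lambda+\ell_1\ep^2+\ell_2\ep^3+\dots)$ and $R=1+\sum_{i\ge1}R_i\ep^i$, with
\begin{gather}
\ell_1=-\tfrac{45}{32}-\tfrac12\zeta_2,\qquad \ell_2=\tfrac13\zeta_3-\tfrac{51}{64},\qquad R_1=-\tfrac74,\qquad R_2=\zeta_2-\tfrac7{16},\nonumber\\
R_3=2\zeta_3-\tfrac74\zeta_2-\tfrac7{64},\qquad R_4=\tfrac{19}{10}\zeta_2^2-\tfrac72\zeta_3-\tfrac7{16}\zeta_2-\tfrac7{256}.
\end{gather}
The quantities $A_2$, $A_3$ and $G_2=16C_F^2\chi_V$ are Eqs.~(3.8), (3.9) and (3.11) of Ref.~\cite{MVV}. The two-loop jet function~\cite{jet2} gives, through order $\ep$,
\begin{align}
16C_F\chi_J={}&C_F\big(\tfrac32-12\zeta_2+24\zeta_3\big)+C_A\big(\tfrac{3155}{54}-\tfrac{22}3\zeta_2-40\zeta_3\big)-n_f\big(\tfrac{247}{27}-\tfrac43\zeta_2\big)\nonumber\\
&+\ep\Big[C_F\big(\tfrac94-41\zeta_2-12\zeta_3+\tfrac{164}5\zeta_2^2\big)+C_A\big(\tfrac{69761}{324}-\tfrac{188}3\zeta_2-\tfrac{196}3\zeta_3-\tfrac{74}5\zeta_2^2\big)\nonumber\\
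&\qquad-n_f\big(\tfrac{5569}{162}-\tfrac{32}3\zeta_2-\tfrac{16}3\zeta_3\big)\Big].
\end{align}
It is convenient to combine the two-loop inputs into
\begin{equation}
\omega_X(\ep)=\frac{2\chi_X-r\eta_X^2-\kappa_1\eta_X(2+\ep\eta_X)}{X_1^2},\qquad \omega_J(\ep)=\omega+\omega'\ep+\dots .
\end{equation}
The two-loop constant of $P_{qq}$ is then $\nu=\frac12[\omega_V(0)-\omega]+r\ell_1$. Inserting
\begin{equation}
a=\hat a+\frac r\ep\hat a^2+\Big(\frac{r^2}{\ep^2}+\frac{r_1}{2\ep}\Big)\hat a^3+\Big(\frac{r^3}{\ep^3}+\frac{4rr_1}{3\ep^2}+\dots\Big)\hat a^4+\Big(\frac{r^4}{\ep^4}+\dots\Big)\hat a^5+\dots
\end{equation}
in Eq.~(\ref{KG}), we obtain to the required accuracy
\begin{align}
4X_2/X_1^2&=r+\ep\kappa_1+\ep^2\omega_X, &
9X_3/X_1^3&=r^2+\ep\big(\tfrac12r_1+2r\kappa_1\big)+\ep^2(\kappa_2+3r\omega_X),\nonumber\\
16X_4/X_1^4&=r^3+\ep\big(\tfrac43rr_1+3r^2\kappa_1\big), & 25X_5/X_1^5&=r^4 .
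\end{align}
The integral in Eq.~(\ref{Psi}) is
\begin{align}
Y={}&1+2\ep\sigma_2+\ep^2(12\sigma_2^2-6\sigma_3)+\ep^3(24\sigma_4-120\sigma_2\sigma_3+120\sigma_2^3)\nonumber\\
&+\ep^4(720\sigma_2\sigma_4+360\sigma_3^2-120\sigma_5-2520\sigma_2^2\sigma_3+1680\sigma_2^4)+O(\delta^5).
\end{align}
With $c=2h-1$, $u=h(h-1)$ and $\Omega_m=\omega_J(\ep)h^m-\omega_V(\ep)(h-1)^m$, it becomes
\begin{align}
Y={}&1+\tfrac12\ep\,rc+\ep^2\big[\tfrac12\kappa_1c+r^2(u+\tfrac1{12})\big]
+\ep^3\big[\tfrac12\Omega_2+(2r\kappa_1+\tfrac12r^3c)(u+\tfrac1{12})-r_1(u+\tfrac13)\big]\nonumber\\
&+\ep^4\big[r(\tfrac32c\,\Omega_2-2\Omega_3)+\tfrac34\kappa_1^2c^2-2\kappa_2(u+\tfrac13)+rr_1c\,(\tfrac13-u)\nonumber\\
&\qquad+\tfrac32r^2\kappa_1c\,(u+\tfrac1{12})+r^4(u^2+\tfrac16u-\tfrac{31}{720})\big]+O(\delta^5). \label{Y}
\end{align}

By Eq.~(\ref{W}), the coefficients of $W=\sum_nW_na^n$ obey
\begin{equation}
(n+1)\ep W_{n+1}=-[\lambda+(n-1)r]W_n+[\nu-\kappa_1\lambda-(n-2)r_1]W_{n-1}-[\kappa_2\lambda+O(1)]W_{n-2}+\dots .
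\end{equation}
Iteration from $W_0=1$ gives $(n+1)!\,(-\ep)^{n+1}W_{n+1}=\Pi_n+\ep E_n+\ep^2H_n+\dots$, where
\begin{gather}
\Pi_n=\prod_{k=-1}^{n-1}(\lambda+kr),\qquad
E_n=\Pi_n\sum_{k=1}^n\frac{k\,[\nu-\kappa_1\lambda-(k-2)r_1]}{[\lambda+(k-2)r][\lambda+(k-1)r]},\nonumber\\
H_n=(n^3-n)\big[\tfrac13\kappa_2+\tfrac18(n-2)\kappa_1^2\big]\lambda^{n-1}+O(\lambda^{n-2}).
\end{gather}
Let $\Psi_j$ be the coefficient of $\ep^j$ in $RhY$ at fixed $\lambda$, with $Y$ from Eq.~(\ref{Y}). The N$^4$LL kernel at every order is then
\begin{equation}
p_n=\frac{(-1)^n}{n!}\big[\Pi_n\Psi_{n-1}+E_n\Psi_{n-2}+H_n\Psi_{n-3}\big]+O(\lambda^{2n-5}). \label{pn}
\end{equation}

The lowest orders can be compared with the literature. We find $p_0=1$ and
\begin{align}
p_1&=-\tfrac12\lambda^2+\tfrac74\lambda+\ell_1,\nonumber\\
2p_2&=\tfrac1{12}\lambda^4+\big(\tfrac16r-\tfrac78\big)\lambda^3+\big(R_2-\tfrac78r-\kappa_1\big)\lambda^2+\dots,\\
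6p_3&=\big(\tfrac7{48}-\tfrac1{24}r\big)\lambda^5-\big[\tfrac12R_2+\tfrac1{12}(\ell_1+r^2-7r)-\tfrac13\kappa_1\big]\lambda^4+\dots .\nonumber
\end{align}
With $L_1=\ln(1-x)$, $p_1/N$ is the large-$N$ moment of $-\frac12(L_1^2+5L_1+6)$. This is the full $x\to1$ limit of the kernel of Ref.~\cite{dFSR}. Next, the quenched abelian part of $P_{gq}=\sum_n(\alpha_s/4\pi)^{n+1}P^{(n)}_{gq}$ has the same diagrams as that of $P_{\gamma q}$. It equals $2\cdot4^nC_F^{n+1}p_n/N$ at $C_A=n_f=0$, so
\begin{equation}
P_{gq}^{(2)}\big|_{C_F^3}=\tfrac43L_1^4+18L_1^3+\dots,\qquad
P_{gq}^{(3)}\big|_{C_F^4}=-\tfrac{28}9L_1^5-\big(\tfrac92+\tfrac{88}9\zeta_2\big)L_1^4+\dots,
\end{equation}
in agreement with Refs.~\cite{VMV,SMVV}.

At five loops we need $\Psi_j=\sum_{i\ge0}R_i\Theta_{j-i}$ for $j\le3$, where $R_0=1$ and $hY=\sum_j\Theta_j\ep^j$. Up to $O(\lambda^{-2})$,
\begin{align}
\Theta_{-1}&=\frac1\lambda,\qquad \Theta_0=\frac12+\frac r{2\lambda},\qquad \Theta_1=\frac\lambda{12}+\frac r6+\frac{6\kappa_1+r^2}{12\lambda},\nonumber\\
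\Theta_2&=\frac{r\lambda}{24}+\frac{2\kappa_1+\ell_1}{12}+\frac1\lambda\Big(\frac\omega2+\frac{r\kappa_1}6+\frac{r^3}{24}-\frac{r_1}3\Big),\nonumber\\
\Theta_3&=-\frac{\lambda^3}{720}+\frac{r\lambda^2}{240}+\Big(\frac{\kappa_1}{24}+\frac{r^2}{360}\Big)\lambda+\frac\omega6-\frac\nu{24}+\frac{\ell_2+r\ell_1}{12}-\frac{r_1}8+\frac{r^3}{120}\nonumber\\
&\quad+\frac1\lambda\Big(\frac{\omega'-r\omega}2+\frac{3\kappa_1^2}4-\frac{2\kappa_2}3+\frac{rr_1}3+\frac{r^2\kappa_1}8-\frac{31r^4}{720}\Big).
\end{align}
With $E_4=-10\kappa_1\lambda^4+10(\nu-r_1-2r\kappa_1)\lambda^3+\dots$, Eq.~(\ref{pn}) gives the kernel of order $\alpha\alpha_s^4$ in full colour:
\begin{align}
24p_4={}&-\tfrac1{720}\lambda^8-\tfrac1{360}r\lambda^7+\big[\tfrac1{12}R_2+\tfrac1{24}(rR_1+\kappa_1)+\tfrac1{60}r^2\big]\lambda^6+d_5\lambda^5+d_4\lambda^4+O(\lambda^3),\nonumber\\
d_5={}&\tfrac12R_3+\tfrac7{12}rR_2+R_1\big(\tfrac1{12}\ell_1+\tfrac5{24}r^2-\tfrac23\kappa_1\big)+\tfrac1{12}(\ell_2+r\ell_1)\nonumber\\
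&+\tfrac16\omega-\tfrac1{24}\nu-\tfrac18r_1-\tfrac5{24}r\kappa_1+\tfrac1{20}r^3,\nonumber\\
d_4={}&R_4+3rR_3+R_2\big(\tfrac43r^2-\tfrac92\kappa_1\big)+R_1\big(\tfrac12\omega+\tfrac56\nu+\tfrac5{12}r\ell_1+\tfrac14r^3-\tfrac76r_1-\tfrac73r\kappa_1\big)\nonumber\\
&+\tfrac12\omega'+\kappa_2+\tfrac13\kappa_1^2-\tfrac56\kappa_1\ell_1+r\big(\tfrac13\omega+\tfrac5{24}\nu+\tfrac5{12}\ell_2-\tfrac{17}{24}r_1\big)+r^2\big(\tfrac5{12}\ell_1-\tfrac12\kappa_1\big).
\end{align}
Its abelian limit is a part of the five-loop QCD kernel:
\begin{align}
NP_{gq}^{(4)}\big|_{C_F^5}={}&-\tfrac4{135}\lambda^8+\big(\tfrac{16}9\zeta_2-\tfrac79\big)\lambda^6+\big(\tfrac{19}8-\tfrac{196}9\zeta_2+\tfrac{844}{27}\zeta_3\big)\lambda^5\nonumber\\
&+\big(-7+\tfrac{34}3\zeta_2-\tfrac{724}3\zeta_3+\tfrac{1264}{15}\zeta_2^2\big)\lambda^4+O(\lambda^3).
\end{align}
The $\lambda^5$ and $\lambda^4$ terms lie beyond the towers of Refs.~\cite{ASV,ALV}.

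\section{The photon in the valon model}\label{sec3}

The valon model describes the proton as two $U$ valons and one $D$ valon, each of them a dressed valence quark. Ref.~\cite{source} uses the momentum distributions $G_{U/p}\propto z^{1.545}(1-z)^{3.435}$ and $G_{D/p}\propto z^{0.89}(1-z)^{4.09}$. Their moments $M_U$ and $M_D$ are positive and fall as powers of $N$. The photon in the proton is $\gamma^p=2M_U\gamma^U+M_D\gamma^D$. At the input scale $Q_0$, where $a=a_0$, a valon $v$ contains one quark of charge $e_v$ with all moments equal to one, and nothing else.

\subsection{Photon distribution to all orders}

At leading power the quark in the valon has the moments $\mathcal U=\exp\int_{t_0}^tP_{qq}\,dt'$. Equation~(\ref{W}) gives $(\ep+b)\,a\partial_aW=(P_{qq}+b)W$. We multiply this by $\Psi$, take the residue, and use Eqs.~(\ref{main}) and (\ref{conv}). In four dimensions it follows that
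\begin{equation}
\mathcal P=(ab\,\partial_a-P_{qq})\Delta,\qquad\text{that is,}\qquad \mathcal P\,\mathcal U=-\frac d{dt}\big[\Delta\,\mathcal U\big].
\end{equation}
The evolution equation~(\ref{dglap}) can therefore be integrated exactly:
\begin{equation}
\gamma^p(N,Q^2)=\frac{\alpha}{2\pi N}\,\frac{8M_U+M_D}{9}\,\big[\Delta(a_0)-\Delta(a)\,\mathcal U\big]. \label{valon}
\end{equation}
This is the leading-power photon of the valon model to all orders in $\alpha_s$. Truncating $\Delta$ after relative order $\delta^k$ gives the solution for a kernel that is correct through N$^k$LL.

\subsection{Comparison with the sea, and the sign of the photon}

Suppose instead that all kernels are truncated at fixed orders, with $P_{\gamma q}$ kept through $\alpha\alpha_s^m$. We take $Q>Q_0$ and assume that the truncated quark and gluon cusp anomalous dimensions are positive between these scales.

We first need the highest term $\hat p_mL^{n_m}$ of $p_m$. Equation~(\ref{Y}) gives $\Psi=h_0+\ep\,[(\frac r2-\frac74)h_0-rh_0']+O(\delta^2)$, with argument $\ep\lambda$. Then Eq.~(\ref{pn}) yields
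\begin{equation}
\hat p_mL^{n_m}=\begin{cases}\dfrac{B_m}{(m!)^2}\,L^{2m}, & m=1\text{ or }m\text{ even},\\[3mm]
\Big(\dfrac74-\dfrac r2\Big)\dfrac{B_{m-1}}{m!\,(m-1)!}\,L^{2m-1}, & m=3,5,7,\dots .\end{cases} \label{lead}
\end{equation}
In QCD $r\le33/16$, so the factor $\frac74-\frac r2$ is positive.

Now let $N\to\infty$ along the real axis. The diagonal QCD evolution factors are then bounded by one, and the rest of the evolution matrix is $O(N^{-1})$. Iterating in this remainder gives $\mathcal U+O(N^{-1})$ for the valence quark, $O(N^{-1})$ for the gluon and $O(N^{-2})$ for the sea. Hence
\begin{equation}
\gamma^v=\frac{\alpha e_v^2}{2\pi N}\int_{t_0}^tdt'\,\mathcal U\sum_{n\le m}p_na^n+O(N^{-2}).
\end{equation}
Since $\ln\mathcal U=-L\int A\,dt'+O(1)$, the integral is dominated by $t'-t_0\sim1/L$. Laplace's method gives
\begin{equation}
\gamma^v(N,Q^2)=\frac{\alpha e_v^2}{2\pi N}\,\frac{\hat p_m\,a_0^m}{A(a_0)}\,L^{n_m-1}\big[1+O(1/L)\big]. \label{asy}
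\end{equation}

At every order, then, the high moments of the photon exceed those of the sea in magnitude by at least a factor $N$, up to logarithms. For $m=0$ they are positive. This proves, in moment space, the behaviour seen numerically in Ref.~\cite{source}.

By Eq.~(\ref{lead}), the high moments are negative exactly when $m\ge1$ and $m\equiv0$ or $1\pmod4$. At these orders $\gamma^p(x,Q^2)$ takes negative values arbitrarily close to $x=1$. Indeed, if it were non-negative on $(x_0,1)$, its moments would be bounded below by $-{\rm const}\cdot x_0^N$. According to Eq.~(\ref{asy}) they are negative and fall only as a power. The input of Ref.~\cite{source} thus gives a photon that is not positive as soon as the $\alpha\alpha_s$ kernel is added.

The term that fixes the sign comes from setting the $\MS$ photon to zero at $Q_0$. The valon picture suggests another condition, namely that no photons are radiated with virtuality below $Q_0^2$, or $\gamma^<(Q_0^2)=0$. By Eq.~(\ref{conv}) the $\MS$ input is then $\alpha e_v^2[\Xi(a_0)-\Delta(a_0)]/(2\pi N)$, and Eq.~(\ref{valon}) is replaced by
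\begin{equation}
\gamma^p(N,Q^2)=\frac{\alpha}{2\pi N}\,\frac{8M_U+M_D}{9}\,\big[\Xi(a_0)-\Delta(a)\,\mathcal U\big].
\end{equation}
The Bernoulli functions of $a_0$ have cancelled to all orders. The term $\Xi(a_0)$ that replaces them is positive at the accuracy of Eq.~(\ref{LL}). Imposing the input in a physical scheme is the idea behind the DIS$_\gamma$ scheme for the structure of the photon~\cite{GRV}. A related change of scheme for the endpoint gluon is discussed in Ref.~\cite{Beneke2}.

\section{Summary and conclusions}\label{sec4}

We have expressed the large-$x$ limit of $P_{\gamma q}$, at all orders in $\alpha_s$ and for all logarithms, through the quark form factor and jet function. Each tower is a finite combination of Bernoulli functions. Equations~(\ref{Y}) and (\ref{pn}) give five towers, two more than the published resummations of off-diagonal kernels. The same generating function gives the $\MS$ conversion term of the LUXqed photon, and it extends the large-$x$ valon photon from the lowest-order kernel to all orders. We have also determined the orders at which a vanishing $\MS$ input makes the high moments of that photon negative.

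These results hold at first order in $\alpha$ and at leading power in $1/N$. The all-order identities hold tower by tower, and we make no claim that the sum over towers converges. For $P_{gq}$ they fix only the quenched abelian part. We have made no numerical study, and the valon photon considered here contains no elastic component. A comparison with global fits would require that component and a matching to fixed-order kernels at moderate $x$.

\begin{thebibliography}{99}
\bibitem{LUX1} A.~Manohar, P.~Nason, G.~P.~Salam and G.~Zanderighi, Phys.\ Rev.\ Lett.\ {\bf 117}, 242002 (2016) [arXiv:1607.04266].
\bibitem{LUX2} A.~Manohar, P.~Nason, G.~P.~Salam and G.~Zanderighi, JHEP {\bf 1712}, 046 (2017) [arXiv:1708.01256].
\bibitem{fits} L.~A.~Harland-Lang {\it et al.}, arXiv:1907.02750; K.~Xie {\it et al.}, arXiv:2106.10299; R.~D.~Ball {\it et al.} [NNPDF Collaboration], arXiv:2401.08749.
\bibitem{dFSR} D.~de Florian, G.~F.~R.~Sborlini and G.~Rodrigo, Eur.\ Phys.\ J.\ C {\bf 76}, 282 (2016) [arXiv:1512.00612].
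\bibitem{source} M.~Mottaghizadeh, F.~Taghavi Shahri and P.~Eslami, arXiv:1707.00845.
\bibitem{Hwa} R.~C.~Hwa, Phys.\ Rev.\ D {\bf 22}, 759 (1980).
\bibitem{Vogt} A.~Vogt, Phys.\ Lett.\ B {\bf 691}, 77 (2010) [arXiv:1005.1606].
\bibitem{ASV} A.~A.~Almasy, G.~Soar and A.~Vogt, JHEP {\bf 1103}, 030 (2011) [arXiv:1012.3352].
\bibitem{ALV} A.~A.~Almasy, N.~A.~Lo Presti and A.~Vogt, JHEP {\bf 1601}, 028 (2016) [arXiv:1511.08612].
\bibitem{Beneke1} M.~Beneke, M.~Garny, S.~Jaskiewicz, R.~Szafron, L.~Vernazza and J.~Wang, JHEP {\bf 2010}, 196 (2020) [arXiv:2008.04943].
\bibitem{Beneke2} M.~Beneke, M.~Schnubel and R.~Szafron, arXiv:2608.25502.
\bibitem{4loop} T.~Gehrmann, A.~von Manteuffel, M.~Schneider, V.~Sotnikov and T.-Z.~Yang, arXiv:2612.35710.
\bibitem{Kor} G.~P.~Korchemsky, Mod.\ Phys.\ Lett.\ A {\bf 4}, 1257 (1989).
\bibitem{SMVV} G.~Soar, S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, Nucl.\ Phys.\ B {\bf 832}, 152 (2010) [arXiv:0912.0369].
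\bibitem{threshold} G.~Sterman, Nucl.\ Phys.\ B {\bf 281}, 310 (1987); S.~Catani and L.~Trentadue, Nucl.\ Phys.\ B {\bf 327}, 323 (1989); T.~Becher, M.~Neubert and B.~D.~Pecjak, JHEP {\bf 0701}, 076 (2007).
\bibitem{MVV} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, JHEP {\bf 0508}, 049 (2005) [hep-ph/0507039].
\bibitem{cusp4} J.~M.~Henn, G.~P.~Korchemsky and B.~Mistlberger, JHEP {\bf 2004}, 018 (2020); A.~von Manteuffel, E.~Panzer and R.~M.~Schabinger, Phys.\ Rev.\ Lett.\ {\bf 124}, 162001 (2020).
\bibitem{FF3} P.~A.~Baikov {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 102}, 212002 (2009); T.~Gehrmann {\it et al.}, JHEP {\bf 1006}, 094 (2010) [arXiv:1004.3653].
\bibitem{jet3} R.~Br\"user, Z.~L.~Liu and M.~Stahlhofen, Phys.\ Rev.\ Lett.\ {\bf 121}, 072003 (2018).
\bibitem{jet2} T.~Becher and M.~Neubert, Phys.\ Lett.\ B {\bf 637}, 251 (2006) [hep-ph/0603140]. For the bare function in Laplace space see A.~Broggio {\it et al.}, arXiv:1506.05301, Appendix A.2.
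\bibitem{VMV} A.~Vogt, S.~Moch and J.~A.~M.~Vermaseren, Nucl.\ Phys.\ B {\bf 691}, 129 (2004) [hep-ph/0404111].
\bibitem{GRV} M.~Gl\"uck, E.~Reya and A.~Vogt, Phys.\ Rev.\ D {\bf 45}, 3986 (1992).
\end{thebibliography}

\end{document}
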